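# Prescribed current inversions of polymers in flashing periodic potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** The drift of Rubinstein-Duke polymers and of their non-reptating variant in a flashing ratchet is studied analytically. In these models, inversions of the drift with polymer length have so far been found only numerically and for short chains. We prove that they can be prescribed at will. Consider $n$ polymer species of arbitrary lengths and either type, and any spatial period $L\ge 8n+1$. For almost all switching times, the shape of the potential alone can set the $n$ drifts independently to any sufficiently small values. The potential may be arbitrarily weak, the switching may be stochastic or deterministic, and the required period is optimal up to a constant factor. Arbitrary sign patterns also occur in the slow switching limit. Finally, for every $L\ge3$, a potential with a single tooth reverses the drift at any chosen length.

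## I. Introduction

A Brownian motor separates molecules most effectively when different species drift in opposite directions. Reimann [1] showed, by interpolating between two potentials, that one current inversion can be placed at a prescribed value of a model parameter. He also raised the possibility that any number of inversions can be so placed. Multiple inversions are known for single particles [2] and, as a function of size, for rigid chains [3]. Several species have been controlled independently by tailoring the driving protocol. Bogunovic *et al.* [4] give $n$ colloidal species prescribed displacements with $n+1$ voltage steps that include a dc bias, and Ref. [5] steers colloidal bipeds with designed field loops.

Less is known about flexible molecules. Kauttonen, Merikoski and Pulkkinen [6] placed the Rubinstein-Duke (RD) polymer [7,8] and a free-motion (FM) variant in a ratchet of period $L=3$. They solved the master equation numerically for $N\le 11$ reptons. Under slow flashing, RD polymers with $N>5$ moved against the shorter ones, which they traced to a rebound of the chain. They saw no such inversion for FM polymers or in simulations with $L>3$, and suggested that stiffness might be needed for $L>3$. Ref. [9] added other switching schemes and charge distributions, again for short chains and $L=3$. We know of no analytical result on length-induced inversions in these models.

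In this paper we show that the same models admit every pattern of inversions, at arbitrary lengths and for both polymer types. Unlike in Refs. [4,5], the driving is plain unbiased on-off switching, and its timing can be fixed in advance.

We do not solve the master equation. By analyticity, it suffices to show that one determinant is non-zero at one point of parameter space, and we take that point in a limit of high barriers. Even there the drift contains terms that we cannot evaluate. However, each species produces a double pole in the switching rate, which those terms cannot cancel. The tools for the limit are standard in the theory of electrical networks [10] and metastable Markov chains [11]. No numerical results are used.

Section II defines the model and expresses the drift in network terms. Section III states and proves the results, and Section IV discusses their scope. Three calculations are placed in appendices.

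## II. The model and methods

A configuration is a sequence $\eta=(x_1,\dots,x_N)$ of integers with $|x_{i+1}-x_i|\le1$. Its center of mass is $X$. A move displaces one repton by one site and preserves the constraint. The FM polymer may make every such move. In the RD polymer, an inner repton may move only when its two neighbors occupy different sites. A *species* is a length together with a type. For $N\le2$ the two types coincide and count as one species.

For an $L$-periodic potential $V$, put

$$u_x=e^{-V(x)},\qquad m(\eta)=\prod_i u_{x_i},\qquad M=m^2 .$$

An allowed move $\eta\to\eta'$ has rate $m(\eta')/m(\eta)$, as in Ref. [6]. The generator acting on functions is $G_V$, and $G_0$ is the generator for $V=0$.

In sums and probability distributions we identify configurations that differ by a translation by $L$. This leaves $L3^{N-1}$ states. Detailed balance holds with the equilibrium distribution $\pi_V\propto M$, and $\pi_0$ is uniform.

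The following sequence of moves, which we call a *shift*, is allowed for both types. Fix $i$, and let reptons $1,\dots,i-1$ jump in turn to the site of their successor, unless they are already there. During a shift, the list of repton positions is the original list with $x_1$ removed and one other entry repeated. At the end the repeated entry is $x_i$. Repeated shifts from both ends therefore collapse the chain onto the site $x_i$. A collapsed chain can be carried to an adjacent site by moving its reptons in order.

### A. Time-dependent potentials and drift

The potential alternates between $V$ and $0$. The durations are either fixed (deterministic switching) or independent and exponential (stochastic switching). Their means are $T_{\rm on}$ and $T_{\rm off}$, and $T=T_{\rm on}+T_{\rm off}$. The drift is $v=\lim_{t\to\infty}\langle X(t)\rangle/t$.

Let $h_V$ solve $G_Vh_V=0$ with $h_V-X$ periodic. This function exists because detailed balance gives $\pi_V(G_VX)=0$, and it is unique up to a constant. We choose $h_0$ to be odd under the reflection $x\to-x$. Since $h_0-X$ is also invariant under unit translations, $h_0=X$ on collapsed configurations.

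The mean of $h_0$ does not change while the potential is off. Hence

$$vT=\nu(\phi),\qquad \phi(\eta)=\mathbb E_\eta\,h_0(\eta_\tau)-h_0(\eta). \tag{1}$$

Here $\tau$ is the duration of an on phase, and $\nu$ is the stationary distribution at the moments of switching on. This $\nu$ is the stationary vector of a positive stochastic matrix with analytic entries. Thus $v$ is real-analytic in $V$, $T_{\rm on}$ and $T_{\rm off}$.

### B. Slow switching regimes

As $T_{\rm off}\to\infty$, the transition matrix of the off phase, which does not depend on $V$, tends to the projection onto $\pi_0$. Therefore

$$vT\to d=\pi_0(\phi), \tag{2}$$

together with all derivatives with respect to $V$. If also $T_{\rm on}\to\infty$, then $\phi\to h_V-h_0-\pi_V(h_V-h_0)$. The travel distance per cycle in the slow switching limit is thus

$$d_\infty=(\pi_0-\pi_V)(h_V-h_0). \tag{3}$$

### C. Electrical networks

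Regard each allowed move as an edge of conductance $c=m(\eta)m(\eta')$, and write $\nabla f$ for the increment of $f$ along it. Then $h_V$ minimizes the energy $\sum c\,(\nabla f)^2$ among functions with $f-X$ periodic.

For stochastic switching put $s=1/T_{\rm on}$. The function $f=h_0+\phi$ solves $G_Vf=s\phi$. Equivalently, $\phi$ minimizes

$$\sum_{\rm edges}c\,[\nabla(h_0+\phi)]^2+s\sum_\eta M\phi^2 \tag{4}$$

among periodic functions. In particular, $\pi_V(\phi)=0$.

We use two standard facts about reversible chains [10].

**(N1)** Stop the chain when it hits a given set, or at an exponential time of rate $s$. The mean net number of crossings of an edge equals the current through it when a unit current enters at the starting state. In the first case the set is grounded. In the second, each $\eta$ is joined to ground by the conductance $sM(\eta)$. By Kirchhoff's theorem, this current is an average of the numbers $0,\pm1$ over spanning trees, each weighted by the product of its conductances.

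Consequently $\phi$ for stochastic switching, hitting probabilities, and mean displacements before hitting all have the form $\sum_ka_kw_k/\sum_kw_k$. The $a_k$ are fixed numbers, and the $w_k$ are monomials in the $u_x$ and $s$. These quantities and their $V$-derivatives of each order are therefore bounded uniformly in $V$ and $s$. Letting $s\to0$ gives the same for $d_\infty$. By the Arzelà-Ascoli theorem, their limits below may be differentiated with respect to the potential.

**(N2)** The mean time spent in a state $\zeta$ before hitting a set $S$ is at most $M(\zeta)\sum 1/c$, where the sum runs along any path from $\zeta$ to $S$.

## III. Results

### A. Prescribed drifts

If $V(-x)=V(x)$, all drifts vanish by reflection. We perturb such a *symmetric* potential by

$$V(\pm y)\to V(\pm y)\pm\xi_y,\qquad 0<y<L/2 .$$

For species $i=1,\dots,n$, the *response matrix* is $\partial v_i/\partial\xi_y$ at $\xi=0$. Below, "almost all" means all outside a closed set of measure zero.

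**Theorem 1.** *Fix $n$ distinct species, a period $L\ge8n+1$, and either switching mechanism. For almost all $(T_{\rm on},T_{\rm off})$, the response matrix has rank $n$ at almost all symmetric potentials $V$. At such a $V$, every sufficiently small vector $(v_1,\dots,v_n)$ is the vector of drifts in some potential $V+O(\max_i|v_i|)$.*

Thus any subset of the species can be driven against the others, or all but one can be stalled exactly. RD and FM polymers of the same length $N\ge3$ can be sent in opposite directions. The period does not depend on the lengths, so the polymers may extend over many periods. The admissible $V$ are dense, so the potential can be arbitrarily weak.

The period cannot be reduced by more than a constant factor. The response matrix has $\lfloor(L-1)/2\rfloor$ columns, so rank $n$ requires $L\ge2n+1$. More generally, at fixed switching times the drifts are smooth functions of $L-1$ parameters. By Sard's theorem they can fill an open set only if $L\ge n+1$.

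**Theorem 2.** *Fix $n$ distinct lengths $N_i$, a type for each, and $L\ge4n+\max_iN_i$. The conclusion of Theorem 1 holds, at almost all symmetric potentials, for the slow switching distances $d_{\infty}$ in place of the drifts.*

For example, $L=5n$ allows every sequence of signs of $d_\infty$ for $N=1,\dots,n$. Inversions in the slow switching limit therefore require neither stiffness, nor reptation, nor $L=3$.

**Theorem 3.** *Let $L\ge3$ and $2\le N_c<N_{\max}$. There are a potential with $V(1)<V(2)<\dots<V(L)$ and stochastic switching times such that, for both polymer types,*

$$v<0\quad\text{for }2\le N\le N_c,\qquad v>0\quad\text{for }N_c<N\le N_{\max}.$$

The last assertion of Theorem 1 follows from the rank statement by the inverse function theorem. Moreover, every $n\times n$ minor of the response matrix is real-analytic on a connected parameter domain. The zero set of a non-zero analytic function is closed and has measure zero. To prove Theorem 1, it is therefore enough to find one minor that is non-zero at one symmetric potential and one pair of switching times. The same reduction applies to Theorem 2.

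### B. Choice of the potentials

Fix an integer $K$ and a small $\varepsilon>0$. One period consists of the following sites.

- The odd sites with $|x|<2K$ are *wells*. Their $u_x$ are independent of $\varepsilon$.
- Each even site with $|x|<2K$ is either a *gate*, with $u_x=g\varepsilon^3$ for a constant $g$, or a *wall*, with $u_x=\varepsilon^4$.
- The sites $2K\le x\le L-2K$ form a *plateau* with $u_x=\varepsilon^4$. Its width is $w=L-4K+1\ge2$.

The interval $|x|<2K$ and its translates are called *boxes*.

Define the height $e(\eta)$ by $m(\eta)\asymp\varepsilon^{e(\eta)}$, where $\asymp$ means equality up to bounded factors. An edge between heights $e$ and $e'$ has conductance of order $\varepsilon^{e+e'}$.

Let $S$ be the set of configurations collapsed in a well. No two wells are adjacent, so $S$ is exactly the set of height zero. All other configurations have $M=O(\varepsilon^6)$.

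### C. Slow switching

We first show that, if $w\ge N+1$,

$$\lim_{\varepsilon\to0}d_\infty=\frac{\sum_x x\,u_x^{2N}}{\sum_x u_x^{2N}}, \tag{5}$$

where $x$ runs over the wells of the central box.

An edge between two configurations lying entirely on the plateau has conductance $\varepsilon^{8N}$. Every other edge has an endpoint with a repton in a well, so its conductance is at least of order $\varepsilon^{8N-4}$.

By shifts, these stronger edges connect all configurations that meet a given box into one cluster. They also attach some plateau configurations to that cluster. Since $w\ge N+1$, the clusters of different boxes are disjoint.

Divide the energy by $\varepsilon^{8N}$, and normalize $h_V$ to vanish at one configuration of the central cluster. A test function that is constant on each cluster has bounded energy. Hence $h_V$ stays bounded within one period, and its increments inside clusters tend to zero. It follows that $h_V\to h_*$, where $h_*$ minimizes the energy of the plateau edges among functions equal to $kL$ on the $k$th cluster.

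This limit problem has a unique solution and is invariant under reflection, whatever the weights of the wells. So $h_*$ is odd, and $\pi_0(h_*-h_0)=0$. Meanwhile $\pi_V$ concentrates on $S$, with weight proportional to $u_x^{2N}$ in well $x$. In the central box we have $h_*=0$ and $h_0=x$ at these states. Equation (3) now gives Eq. (5).

*Proof of Theorem 2.* Take $K=n$, so that $w\ge N_i+1$ for all $i$. Choose a symmetric potential with distinct values $u_1,u_3,\dots,u_{2n-1}$. By (N1) and Eq. (5),

$$\frac{\partial d_{\infty,i}}{\partial\xi_y}\to-\frac{2N_i\,y\,u_y^{2N_i}}{\sum_{x>0}u_x^{2N_i}},\qquad y=1,3,\dots,2n-1 .$$

The matrix $[u_y^{2N_i}]$ is non-singular, because a non-zero polynomial with $n$ terms has at most $n-1$ positive roots. The minor is therefore non-zero for small $\varepsilon$. ∎

### D. Finite switching times

To prove Theorem 1, take $K=2n$, so that $w=L-8n+1\ge2$. The polymers may now be much longer than the period.

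For $j=1,\dots,n$, *module* $j$ consists of three sites:

- a shallow well $a_j=4j-3$ with $u=\alpha<1$;
- a gate $4j-2$ with $u=g_j\varepsilon^3$;
- a deep well $a_j'=4j-1$ with $u=1$.

Module $-j$ is its mirror image, with gate constant $g_{-j}$. The remaining even sites of the box are walls. We perturb the gates by $g_{\pm j}=\bar g_je^{\mp\xi_j}$, relabeling the $\xi$ by module.

By Eq. (2), it suffices to find a non-zero minor for $d$. We begin with stochastic switching and $N\ge2$, and set $s=\sigma\varepsilon^9$ with $\sigma>0$ fixed.

#### 1. Capture by the wells

From any configuration $\zeta$ there is a path to $S$ along which the height never exceeds $e(\zeta)+4$.

If $\zeta$ has a repton in a well, collapse the chain onto that repton by shifts. A shift raises the height temporarily by at most $4$, and a completed shift does not raise it.

Otherwise $\zeta$ lies on a single gate or wall, or on the plateau. On the plateau it can be collapsed and carried to the edge at constant height. In each case an end repton can then step into a well, which reduces the problem to the previous case.

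By (N2), the hitting time $\tau_S$ has mean $O(\varepsilon^{-8})$. Since $G_Vf=s\phi$ and $\phi$ is bounded, Dynkin's formula gives

$$\phi(\eta)=\mathbb E_\eta[h_0(\eta_{\tau_S})-h_0(\eta)]+\mathbb E_\eta\,\phi(\eta_{\tau_S})+O(\varepsilon). \tag{6}$$

Start the chain from $\pi_0$. Let $b$ be the limit, as $\varepsilon\to0$, of the mean of the first term. Let $\mu(x)$ be the limiting probability of capture in well $x$, modulo $L$. By (N1) these limits exist and are smooth in $\xi$.

We need only two further facts about them. They do not depend on $\sigma$, and

$$\mu(x)\ge \frac1{L3^{N-1}}, \tag{7}$$

because the chain starts collapsed at $x$ with this probability.

#### 2. Relaxation within the modules

Call a configuration *loose* if exactly one repton is outside the wells and it can move into a well. For $N\ge2$ this move is unique and leads to $S$. We call it the *fall*.

A single repton outside the wells cannot move along the plateau, because it has a neighbor in a well. The edges therefore form three classes:

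- edges with $e+e'\le8$, which are exactly the falls;
- edges with $e+e'=9$, which join a configuration with one repton on a gate to one with two reptons on that gate;
- edges with $e+e'\ge10$.

Divide the functional (4) by $\varepsilon^9$. The coefficients of the first class diverge. Those of the third class, and the masses $M$ outside $S$, tend to zero. As $\phi$ is bounded, each of its limit points minimizes the remaining terms subject to $\nabla f=0$ on the falls.

The modules decouple in this problem. Minimizing over the values outside $S$ leaves, for a module with wells $a$ and $a'$,

$$C\,[a'-a+\phi(a')-\phi(a)]^2+\sigma\alpha^{2N}\phi(a)^2+\sigma\phi(a')^2 .$$

Here $C\varepsilon^9$ is the effective conductance between the two collapsed states, to leading order. With $\lambda=C(1+\alpha^{-2N})$, the minimizer is

$$\phi(a)=\frac{a'-a}{1+\alpha^{2N}}\,\frac{\lambda}{\sigma+\lambda},\qquad \phi(a')=-\alpha^{2N}\phi(a). \tag{8}$$

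In Appendix A we find $\lambda=g^3\Lambda$, where

$$\Lambda=\frac{2\alpha^{-3}\,(1+\alpha^{2N})}{\sum_{l=0}^{2N-3}\alpha^l-\frac{\Omega}{2}\,(1+\alpha^{2N-3})}. \tag{9}$$

Here $\Omega=1$ for FM polymers with $N\ge3$, and $\Omega=0$ otherwise.

For fixed $\Omega$, the numerator decreases with $N$ and the denominator increases. As $\alpha\to0$, $\alpha^3\Lambda$ tends to $2$ for $\Omega=0$ and to $4$ for $\Omega=1$. We may therefore fix $\alpha$ so small that the given species have distinct values $\Lambda_i$ and also $\alpha^2<1/(3L)$.

Equations (6) and (8) give

$$\lim_{\varepsilon\to0}d=b+2\sum_{j=1}^n\left[\frac{B_j\lambda_j}{\sigma+\lambda_j}-\frac{B_{-j}\lambda_{-j}}{\sigma+\lambda_{-j}}\right],\qquad B_j=\frac{\mu(a_j)-\alpha^{2N}\mu(a_j')}{1+\alpha^{2N}}. \tag{10}$$

By Eq. (7) and the choice of $\alpha$, every $B_j$ is positive.

#### 3. The determinant

Suppose first that all $n$ species have $N\ge2$. Tune gate $j$ to species $j$ by choosing $\bar g_j^3=1/\Lambda_j$. At $\xi=0$, species $i$ then relaxes in the modules $\pm j$ at the rate

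$$\lambda_{ij}=\Lambda_i/\Lambda_j ,$$

which equals $1$ only for $i=j$. Under the perturbation these rates become $\lambda_{ij}e^{\mp3\xi_j}$. Differentiating Eq. (10), as (N1) permits, gives

$$\lim_{\varepsilon\to0}\frac{\partial d_i}{\partial\xi_j}=-12B_{ij}\frac{\sigma\lambda_{ij}}{(\sigma+\lambda_{ij})^2}+\beta_{ij}+\sum_{l=1}^n\beta_{ijl}\frac{\lambda_{il}}{\sigma+\lambda_{il}} . \tag{11}$$

Here $B_{ij}>0$ is $B_j$ for species $i$. The constants $\beta$ come from the derivatives of $b$ and $\mu$. They are unknown, but they do not depend on $\sigma$.

Regard the right side as a rational function of $\sigma$. At $\sigma=-1$, each diagonal entry has a double pole, and each off-diagonal entry has at most a simple pole. The determinant thus has a pole of order exactly $2n$. It is not identically zero, so it is non-zero for some $\sigma>0$.

For deterministic switching put $T_{\rm on}=t\varepsilon^{-9}$. Appendix B shows that Eq. (11) then holds with the replacements

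$$\frac{\sigma\lambda}{(\sigma+\lambda)^2}\to\lambda te^{-\lambda t},\qquad \frac{\lambda}{\sigma+\lambda}\to1-e^{-\lambda t}.$$

The determinant is a linear combination of functions $t^ke^{-\gamma t}$. Its terms with $k=n$ add up to

$$(-12t)^n\det\big[B_{ij}\lambda_{ij}e^{-\lambda_{ij}t}\big].$$

A permutation $\rho$ contributes the exponent $\gamma=\sum_i\lambda_{i\rho(i)}$, and $\prod_i\lambda_{i\rho(i)}=1$. By the inequality of arithmetic and geometric means, $\gamma=n$ only for the identity. The coefficient of $t^ne^{-nt}$ is therefore $(-12)^n\prod_iB_{ii}\ne0$, and the determinant is non-zero for some $t>0$.

#### 4. The single repton

If one species has $N=1$, label it $n$. Put $\bar g_n=1$, and let $\xi_n$ perturb the wells $\pm a_n'$ instead of the gates $\pm n$.

For $N=1$, every conductance is at least of order $\varepsilon^8$. By (N2), a given well is reached in mean time $O(\varepsilon^{-8})$. Since $G_V(f-h_V)=s\phi$, the function $f-h_V$ is constant up to $O(\varepsilon)$. Together with $\pi_V(\phi)=0$, this gives $d=d_\infty+O(\varepsilon)$.

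Equation (5) applies because $w\ge2$. It shows that row $n$ of the matrix tends to $(0,\dots,0,r)$, with $r\neq0$ independent of $\sigma$. The other entries of column $n$ stay bounded by (N1). Appendix B transfers both statements to deterministic switching. The determinant therefore tends to $r$ times the minor of the first $n-1$ species, which was treated above.

In all cases the minor for $d$ is non-zero at some small $\varepsilon$ and finite $T_{\rm on}$. By Eq. (2), so is the minor for $v$ at large finite $T_{\rm off}$. This proves Theorem 1. ∎

### E. Fast switching

To prove Theorem 3, fix $u_1>\dots>u_{L-1}>0$ and put $u_L=\varepsilon$. Let

$$z=T_{\rm off}/T=\tfrac12+\theta T,$$

with $\theta$ fixed as $T\to0$.

The generator $(G_V+G_0)/2$ is reversible, with distribution $\bar\pi=m/Z$ and conductances $\bar c=[m(\eta)+m(\eta')]/2$. Let $\bar h$ solve $(G_V+G_0)\bar h=0$ with $\bar h-X$ periodic.

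The stationary probability vectors of the two states of the potential satisfy

$$p_{\rm on}G_V=-p_{\rm off}G_0=p_{\rm on}/T_{\rm on}-p_{\rm off}/T_{\rm off}.$$

Hence both tend to $\bar\pi/2$, and

$$p_{\rm off}-p_{\rm on}=2\theta T(p_{\rm on}+p_{\rm off})-2z(1-z)T\,p_{\rm on}G_V .$$

The drift is $v=p_{\rm on}G_V\bar h+p_{\rm off}G_0\bar h=(p_{\rm off}-p_{\rm on})G_0\bar h$. Using $\bar\pi G_V=-\bar\pi G_0$ and the symmetry of $G_0$, we obtain

$$Z\lim_{T\to0}\frac vT=2\theta\sum_\eta m\,G_0\bar h+\frac Q4,\qquad Q=\sum_\eta(G_0m)(G_0\bar h). \tag{12}$$

Define the current $I=\bar c\,\nabla\bar h$ and the number $J=L^{-1}\sum\bar c\,(\nabla\bar h)^2>0$. Since $I$ is conserved at every state,

$$\sum_{\rm edges}I\,\nabla\psi=LJ\qquad\text{whenever }\psi-X\text{ is periodic}. \tag{13}$$

Take $\psi=(L/N)\sum_i\lfloor(x_i-y-1)/L\rfloor$. Equation (13) shows that the moves from $y$ to $y+1$, modulo $L$, carry the total current $NJ$. Therefore

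$$\sum_\eta m\,G_0\bar h=2NJA,\qquad A=\sum_{y=1}^L\frac{u_y-u_{y+1}}{u_y+u_{y+1}} . \tag{14}$$

As $\varepsilon\to0$, the last two terms of $A$ tend to $1$ and $-1$. The others are positive, so $A$ has a positive limit.

Appendix C shows that, for $N\ge2$ and both types,

$$J\asymp\varepsilon,\qquad Q=-\frac{2J}{\varepsilon}(u_1-u_{L-1})+O(\varepsilon^{1/2}). \tag{15}$$

Combining Eqs. (12), (14) and (15) gives

$$\lim_{T\to0}\frac vT=\frac JZ\left[4\theta AN-\frac{u_1-u_{L-1}}{2\varepsilon}+O(\varepsilon^{-1/2})\right]. \tag{16}$$

A term proportional to the length competes with a term independent of it. Choose

$$\theta=\frac{u_1-u_{L-1}}{8\varepsilon A\,(N_c+\frac12)} .$$

For small $\varepsilon$, the bracket in Eq. (16) has the sign of $N-N_c-\frac12$ for all $2\le N\le N_{\max}$. Taking $T$ small enough proves Theorem 3. ∎

## IV. Conclusions

We have shown that the drifts of $n$ RD or FM polymer species in a flashing ratchet can be chosen independently, with a spatial period of order $n$ that does not depend on their lengths. The single inversion found in Ref. [6] between $N=5$ and $N=6$ is thus one instance of a general freedom. Any finite pattern of inversions occurs, for both polymer types and with arbitrarily weak potentials. For polymer length in these models, this confirms the possibility raised in Ref. [1]. A single inversion can be placed at any length already for $L=3$.

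These results concern the design of potentials, and their mechanisms differ from the rebound of Ref. [6]. They do not determine the long-chain behavior in the particular ratchet used there. The velocities obtained are small, and we have no lower bound for their size. We also leave open whether exceptional switching times exist in Theorem 1, and whether $8n+1$ can be lowered to $2n+1$.

## Appendix A: Conductance of a gate

Write configurations of one module as words in the shallow well $a$, the gate $b$ and the deep well $a'$. Short-circuit all falls. The edges of order $\varepsilon^9$ join configurations with one letter $b$ to configurations with two.

Suppose the two letters $b$ are not adjacent. Each of them can leave the gate in at most one way. If both can, then all other reptons are in one well, and both edges lead to loose configurations attached to that well. Otherwise the configuration has at most one edge. In neither case does it carry current.

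The configurations with adjacent letters $b$ connect the two wells through the chain

$$b\,a'^{N-1}\;-\;bb\,a'^{N-2}\;-\;ab\,a'^{N-2}\;-\;abb\,a'^{N-3}\;-\cdots-\;a^{N-2}bb\;-\;a^{N-1}b$$

and through a second chain with all words reversed. The two end states of each chain are loose. The successive conductances are $\varepsilon^9g^3\alpha^l$, for $l=0,\dots,2N-3$. For $N=2$ the chains share the state $bb$, which by symmetry does not change the total conductance.

For $N\ge3$, the state $bb\,q^{N-2}$ with $q\in\{a,a'\}$ has one further edge, leading to the hairpin $qb\,q^{N-2}$. The same holds for the reversed words.

- For FM polymers, hairpins are loose. The first and last conductances of each chain are therefore doubled. Inner pairs $q\cdots qbbq\cdots q$ join short-circuited states and carry no current.
- For RD polymers, the hairpins and inner pairs form a path from $bb\,q^{N-2}$ to $q^{N-2}bb$. Reversing the repton labels is a symmetry, so these two states have equal voltage. The path carries no current.

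Adding the two chains in parallel gives

$$C=2g^3\Big[\sum_{l=0}^{2N-3}\alpha^{-l}-\frac\Omega2\big(1+\alpha^{3-2N}\big)\Big]^{-1}.$$

Multiplication by $1+\alpha^{-2N}$ yields Eq. (9).

## Appendix B: Deterministic switching

Let $F_\varepsilon(\sigma)$ be a derivative $\partial d/\partial\xi_j$ for stochastic switching. Let $D_\varepsilon(t)$ be the same derivative for deterministic switching. Averaging over the exponential duration gives

$$F_\varepsilon(\sigma)=\sigma\int_0^\infty e^{-\sigma t}D_\varepsilon(t)\,dt .$$

We have $d=\pi_0(s-G_V)^{-1}G_Vh_0$, and the spectrum of $G_V$ is real and non-positive. Hence $F_\varepsilon=P/R$, where

$$R(\sigma)=\prod_{k=1}^{\ell}(\sigma+\gamma_k),\qquad\gamma_k\ge0,\qquad \ell=2L3^{N-1}.$$

By (N1), $|F_\varepsilon|\le K_1$ on $\sigma>0$, uniformly in $\varepsilon$. In particular, $P$ has degree at most $\ell$.

For $|\arg\sigma|\le\vartheta<\pi$ we have $|R(\sigma)|\ge\cos^\ell(\vartheta/2)\,R(|\sigma|)$. Equivalence of norms on polynomials of degree at most $\ell$ gives

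$$|P(\sigma)|\le K_2\max_{|\sigma|\le y\le2|\sigma|}|P(y)|\le K_1K_2\,2^\ell R(|\sigma|),$$

where $K_2$ depends only on $\ell$. Thus $F_\varepsilon$ is uniformly bounded in every such sector. By Vitali's theorem, convergence on $\sigma>0$ extends to the interior of the sector.

Let $\Gamma$ be the boundary of $\{|\sigma|\ge1,\ |\arg\sigma|\le3\pi/4\}$, oriented upwards. Then

$$D_\varepsilon(t)=\frac1{2\pi i}\int_\Gamma e^{\sigma t}F_\varepsilon(\sigma)\,\frac{d\sigma}\sigma .$$

For each $t>0$, this shows that $D_\varepsilon(t)$ is bounded in $\varepsilon$. By dominated convergence, it converges whenever $F_\varepsilon$ does, and its limit is the corresponding inverse transform. This gives the replacements used in Section III D.

## Appendix C: Proof of Eq. (15)

Call the multiples of $L$ *peaks*, and the intervals between them *valleys*. Let $k(\eta)$ be the number of reptons on peaks, so that $m\asymp\varepsilon^k$. An edge has $\bar c\asymp\varepsilon^{\min(k,k')}$.

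Here a configuration is *loose* if $k=1$ and the repton on the peak can move. For $N\ge2$, that repton has exactly one move, its *fall*, and the rest of the chain lies in the valley into which it falls. We call the configuration *left* or *right* according to the direction of the fall. Any other move from a loose configuration either gives a loose configuration of the same kind or is an *ascent* to $k=2$.

**The size of $J$.** The edges of order one connect the configurations inside a valley, and the loose ones attached to them, into one cluster. A test function that is constant on these clusters gives $J=O(\varepsilon)$. Conversely, the first chain of Appendix A, with $b$ now the peak, carries the polymer across a peak along edges of order at least $\varepsilon$. So $J\asymp\varepsilon$.

Each term of the energy is at most $LJ$. Hence every edge satisfies

$$|\nabla\bar h|=O\big(\sqrt{\varepsilon/\bar c}\big),\qquad |I|=O\big(\sqrt{\varepsilon\bar c}\big). \tag{C1}$$

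In particular, $\bar h$ varies by $O(\varepsilon^{1/2})$ within a cluster.

**Reduction to loose configurations.** By Eq. (C1), the terms of $Q$ from configurations that are not loose have the following sizes.

- For $k=0$: $G_0m=O(1)$ and $G_0\bar h=O(\varepsilon^{1/2})$.
- For $k=1$: $G_0m=O(\varepsilon)$ and $G_0\bar h=O(1)$.
- For $k\ge2$: $G_0m=O(\varepsilon^{k-1})$ and $G_0\bar h=O(\varepsilon^{(1-k)/2})$.

Together they contribute $O(\varepsilon^{1/2})$.

For a loose configuration, $G_0m=m\,u_*/\varepsilon+O(\varepsilon)$. Here $u_*=u_{L-1}$ for left configurations and $u_*=u_1$ for right ones. Only ascents contribute more than $O(\varepsilon^{1/2})$ to $G_0\bar h$, and they have $\bar c=\frac12m\,[1+O(\varepsilon)]$. Thus

$$Q=\frac2\varepsilon\,\big(u_{L-1}J_{\rm left}+u_1J_{\rm right}\big)+O(\varepsilon^{1/2}), \tag{C2}$$

where $J_{\rm left}$ and $J_{\rm right}$ are the total currents leaving the two kinds of loose configurations through ascents. By conservation, these equal the currents entering them through their fall edges.

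**The two currents.** Apply Eq. (13) with $\psi=L\lfloor\max_ix_i/L\rfloor$. The edges $\eta\to\eta'$ on which $\max_ix_i$ increases from $-1$ to $0$ carry the total current $J$. We sort them by $k(\eta)$.

Those with $k(\eta)=0$ are exactly the fall edges of left configurations. Those with $k(\eta)\ge2$ carry $O(\varepsilon^{3/2})$ by Eq. (C1).

If $k(\eta)=1$, then $\eta'$ has one repton at $0$ and one at $-L$. The only edges of order $\varepsilon$ at $\eta'$ are moves of these two reptons, and all its other edges carry $O(\varepsilon^{3/2})$. There are two cases.

- If the repton at $-L$ cannot move, conservation at $\eta'$ gives $I(\eta,\eta')=O(\varepsilon^{3/2})$.
- If it can move, both edges of order $\varepsilon$ lead to loose configurations of the same cluster. Their values of $\bar h$ differ by $O(\varepsilon^{1/2})$, and conservation at $\eta'$ gives the same bound.

Hence $J_{\rm left}=J+O(\varepsilon^{3/2})$. The mirror argument, with $\psi=L\lceil\min_ix_i/L\rceil$, gives $J_{\rm right}=-J+O(\varepsilon^{3/2})$. Inserting these in Eq. (C2) proves Eq. (15).
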